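\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Trop}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sed}{\mathfrak{s}}
\newcommand{\ted}{\mathfrak{t}}
\newcommand{\one}{\mathbf{1}}
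\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}

\title{Every anticanonical tropical cubic surface has exactly 27 lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cueto and Deopurkar embedded smooth cubic surfaces in $\PP^{44}$ by their 45 tritangent planes. They proved that the tropicalization has exactly 27 lines if the surface has no Eckardt points, it does not lie over the apex of the Naruki fan, and the residue characteristic is not 2 or 3. We remove all three hypotheses. In particular, the extra lines they reported at the apex do not lie on the tropical surface.

We then extend the count to every degree $d$: the connected families of tropical curves of degree $d$ in the interior of the surface are in bijection with the nef classes of degree $d$. Finally, we give a combinatorial criterion for a set of planes to replace the 45 tritangent planes, and show that 20 planes suffice.
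\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A smooth cubic surface $X\subset\PP^3$ over an algebraically closed field has 27 lines. Its tropicalization in $\TP^3$ can have infinitely many, as Vigeland discovered~\cite{Vig}; see also~\cite{PV}. Ren, Shaw and Sturmfels~\cite{RSS} made the 27 lines visible as trees at infinity by tropicalizing their complement. Cueto and Deopurkar~\cite{CD} realized these trees as tropical lines, using the \emph{anticanonical embedding} $X\subset\PP^{44}$ whose coordinates are the 45 tritangent planes.

The main result of~\cite{CD} says that $\Trop X\subset\TP^{44}$ contains no other tropical line, under three hypotheses. The field and its residue field have characteristic different from 2 and 3. The surface has no Eckardt points, that is, no three concurrent lines. And the point of the Naruki fan (the tropical moduli space) determined by $X$ is not the apex. The last condition excludes, for instance, all surfaces over trivially valued fields. At the apex, \cite[Theorem~1.2]{CD} asserts that there are up to 27 extra lines, and exactly 27 for the stable surface. The count for unstable surfaces is left open in~\cite[Remark~9.3]{CD}. We know of no later improvement of these results.

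In this paper $\KK$ is any algebraically closed field with a real valuation, which may be trivial, and $X$ is any smooth cubic surface over $\KK$. Our first result is that there are no exceptions.

\begin{theorem}\label{thm:lines}
The tropical surface $\Trop X\subset\TP^{44}$ contains exactly 27 tropical lines. They are the tropicalizations of the 27 lines of $X$, and they lie in the boundary.
\end{theorem}

In the language of~\cite{Lam}, the tropical Fano scheme of $\Trop X$ always equals the tropicalized Fano scheme of $X$. Theorem~\ref{thm:lines} contradicts the assertion in~\cite{CD} that extra lines occur. Remark~\ref{rm:apex} gives an explicit equation of $\Trop X$ that those lines violate.

It is natural to ask whether $\Trop X$ also counts curves of higher degree correctly. These move in families, so one should count connected components. The effective divisors of degree $d$ on $X$ that contain no line form one connected family for each nef class of degree $d$. Let $\cC_d$ be the space of all tropical curves of degree $d$ in the interior of $\Trop X$, realizable or not, with the weak topology (Definition~\ref{def:topology}).

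\begin{theorem}\label{thm:curves}
Let $d\geq1$. Every $C\in\cC_d$ has a class $[C]\in\Pic X$, and tropicalization preserves classes. The map $C\mapsto[C]$ induces a bijection from the connected components of $\cC_d$ to the nef classes of degree $d$. After a valued field extension, every $C\in\cC_d$ is a difference of tropicalizations of two effective divisors.
\end{theorem}

Thus $\cC_1$ is empty, tropical conics form 27 families, and tropical cubics form $72+1$ families. The lifting statement in Theorem~\ref{thm:lines} does not extend to degree two: Example~\ref{ex:conics} gives tropical conics no multiple of which lifts to $X$.

Our last result concerns the choice of planes. Projections of $\PP^{44}$ to four coordinates were examined in~\cite{PSS}. We consider any finite set $\cH$ of planes in $\PP^3$ with no common point. It embeds $X$ in $\PP^{|\cH|-1}$, and we write $\Trop_\cH X$ for the tropicalization. If $S$ is a set of tritangent planes, an \emph{ovoid} of $S$ is a set of lines of $X$ such that each plane of $S$ contains exactly one of them.

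\begin{theorem}\label{thm:planes}
Let $S$ be the set of tritangent planes in $\cH$.
\begin{enumerate}[(i)]
\item If $S$ has no ovoid, then the conclusion of Theorem~\ref{thm:lines} holds for $\Trop_\cH X$.
\item If $S$ has an ovoid and the valuation is trivial, then this conclusion fails: $\Trop_\cH X$ contains a tropical line meeting its interior.
\item Some set of 20 tritangent planes has no ovoid. Every set of at most 15 has one.
\end{enumerate}
\end{theorem}

So every smooth cubic surface has a tropicalization in $\TP^{19}$ with exactly 27 lines. We do not determine the smallest size of a set without an ovoid, which lies between 16 and 20.

We describe the ideas behind the proofs, none of which needs a computer. The method of~\cite{CD} studies the \emph{endpoints} of a potential tropical line. These depend on $X$, so each cone of the Naruki fan requires its own calculation. We study the \emph{directions} of the legs instead. Geometric tropicalization~\cite[\S2]{HKT} converts them into intersection numbers with the 27 lines, as Brugall\'e and Shaw do for curves in tropical planes~\cite{BS}. A tropical line in the interior would then give an ovoid of the 45 planes. It is classical that there is none; see~\cite{PT}, where the lines and tritangent planes appear as the generalized quadrangle of order $(2,4)$.

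The main step towards Theorem~\ref{thm:curves} is that every tropical curve in the interior of $\Trop X$ is the divisor of a tropical rational function. For this we build $\Trop X$ from $\R^2$ by tropical modifications, a construction introduced in~\cite[\S4]{RSS}, and we show that it is valid for every $X$. Induction along modifications was used for matroidal fans by Shaw~\cite{Shaw}, and for more general fans by Amini and Piquerez~\cite{AP} and Schock~\cite{Sch}. Our surfaces need not be fans, so we give a direct argument. Two curves of the same class are then joined by a tropical segment of functions, as for linear systems on tropical curves~\cite{HMY}.

Section~\ref{sec:embedding} fixes notation. Section~\ref{sec:lines} defines the class of a tropical curve and proves Theorem~\ref{thm:lines}. Sections~\ref{sec:modifications} and~\ref{sec:families} prove Theorem~\ref{thm:curves}, and Section~\ref{sec:planes} proves Theorem~\ref{thm:planes}.

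\section{The anticanonical embedding in arbitrary characteristic}\label{sec:embedding}

This section collects the classical and tropical facts that we use.

\subsection{Lines and triangles}
In every characteristic, $X$ is the blow-up of $\PP^2$ at six points $p_1,\dots,p_6$ in general position. We refer to~\cite[V.4]{Har} for its geometry. Following~\cite{CD}, let $\sed$ be the set of 27 lines $E_i$, $F_{ij}$, $G_j$, and let $\ted$ be the set of 45 \emph{triangles}
\[
x_{ij}=\{E_i,F_{ij},G_j\}\quad(i\neq j),\qquad y_{ijklmn}=\{F_{ij},F_{kl},F_{mn}\}\quad(\{i,j,k,l,m,n\}=\{1,\dots,6\}).
\]
We identify a triangle $t$ with the tritangent plane that cuts it out, and we fix an equation $\ell_t$ of this plane. The three lines of a triangle are allowed to be concurrent.

The lines generate the unimodular lattice $\Pic X\cong\Z^7$ and its effective cone. Their sum is $-9K_X$. The \emph{degree} of a class $\beta$ is $-K_X\cdot\beta$. A line outside a triangle meets exactly one line of it. All lines through a point $p$ lie in the tangent plane at $p$, so they belong to a single triangle. Each line $L$ lies in five triangles. The five residual pairs of lines are the singular fibers of the conic bundle given by $\Phi_L:=-K_X-L$, so they are pairwise disjoint.

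\begin{lemma}\label{lm:lattice}
The kernel $M$ of $\Z^\sed\to\Pic X$ is generated by differences of triangles. If integers $n_L$ satisfy $\sum_{L\in t}n_L=d$ for all $t\in\ted$, then there is a unique $\beta\in\Pic X$ with $\beta\cdot L=n_L$ for all $L$, and it has degree $d$.
\end{lemma}

\begin{proof}
Let $P$ be the quotient of $\Z^\sed$ by the differences of triangles, and let $\kappa\in P$ be the common class of the triangles. Comparing $x_{ij}$ with $x_{ji}$ shows that $\gamma=G_i-E_i\in P$ is independent of $i$. Put $H=\kappa-\gamma$. Then $F_{ij}=H-E_i-E_j$, so $y_{123456}$ gives $\kappa=3H-\sum_iE_i$. Also $G_i=E_i+\kappa-H$. Hence $P$ is generated by the seven elements $H,E_1,\dots,E_6$, and the surjection $P\to\Pic X\cong\Z^7$ is an isomorphism. The integers $n_L$ define a linear form on $P$, and unimodularity gives $\beta$.
\end{proof}

\begin{definition}
For $S\subset\ted$ and $L\in\sed$, let $S_L$ be the set of planes of $S$ containing $L$. We call $S$ \emph{separating} if the 27 sets $S_L$ are non-empty and distinct.
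\end{definition}

The set $\ted$ is separating. The planes of a separating set $S$ have no common point $p$, so they define an embedding of $X$. Indeed, each plane of $S$ contains at least two lines with $|S_L|\geq2$. Both would pass through $p$, so every plane of $S$ would be the tangent plane of $X$ at $p$.

\subsection{Tropical conventions}\label{sec:conventions}
We use the min convention of~\cite{MS}. Tropicalization is invariant under valued field extensions. Unless we specify a trivial valuation, we therefore assume $\val(\KK^*)=\R$. Then $\Trop Y$ is the image of $Y(\KK)$ under the coordinatewise valuation.

As in~\cite[Definition~5.1]{CD}, a \emph{tropical line} meeting the interior of $\TP^{n-1}$ is a balanced tree whose legs have directions $e_{B_j}=\sum_{i\in B_j}e_i$, for a partition of the coordinates into $r\geq2$ blocks $B_j$. A tropical line in the boundary is such a tree in a boundary stratum. These are exactly the tropicalizations of lines in $\PP^{n-1}$~\cite{SS}. The edge directions at a point of a tropical line satisfy only one linear relation. So no tropical line properly contains another.

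A \emph{cycle} is a finite balanced one-dimensional polyhedral complex with rational slopes and integer weights, taken up to subdivision. A \emph{tropical curve} is a non-zero cycle with non-negative weights. It need not be connected. We \emph{normalize} a direction in $\R^n/\R\one$ by making its smallest coordinate zero. If the legs of a cycle have weights $w_i$ and normalized primitive directions $u^i$, then $\sum_iw_iu^i=d\,\one$ for an integer $d$, its \emph{degree}.

We need two standard results on a closed subvariety $Y$ of a torus.
\begin{enumerate}[(T1)]
\item The set of directions of half-lines contained in $\Trop Y$, together with $0$, is the tropicalization of $Y$ for the trivial valuation~\cite[Theorem~3.5.6]{MS}.
\item For a homomorphism of tori $q$, we have $q_*\Trop Y=\Trop(q_*Y)$ as weighted complexes. Here $q_*Y$ is $\overline{q(Y)}$ multiplied by the degree of $q|_Y$, or zero if the dimension drops. This is the Sturmfels--Tevelev formula~\cite{ST}; see~\cite{BPR} and~\cite[\S13]{Gub} for general valuations.
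\end{enumerate}

Let $X^\circ$ be the complement of the 27 lines. It is the intersection of $X$ with the torus of $\PP^{44}$, and $M=\cO(X^\circ)^*/\KK^*$. By Lemma~\ref{lm:lattice}, the ratios $\ell_t/\ell_{t'}$ generate $M$. Hence $N=\Hom(M,\Z)$ is a saturated sublattice of rank 20 in $\Z^\ted/\Z\one$. After rescaling the forms $\ell_t$, the surface $X^\circ$ is closed in the subtorus with character lattice $M$. The interior of $\Trop X$ is
\[
\Sigma:=\Trop X^\circ\subset N_\R\subset\R^\ted/\R\one .
\]
The order of vanishing along a line $L$ is the vector $v_L=\sum_{t\ni L}e_t\in N$.

\section{Ruling out extra tropical lines}\label{sec:lines}

Theorem~\ref{thm:lines} will follow from the next result, which attaches a divisor class to every cycle on $\Sigma$. For a normalized $u\in\Z^\ted$ and a line $L$, put $\mu_L(u)=\min_{t\ni L}u_t$.

\begin{theorem}\label{thm:class}
Let $C$ be a cycle on $\Sigma$ whose legs have weights $w_i$ and normalized primitive directions $u^i$. There is a unique class $[C]\in\Pic X$ with
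\[
[C]\cdot L=\sum_iw_i\,\mu_L(u^i)\qquad\text{for all }L\in\sed .
\]
It is additive in $C$ and has the same degree as $C$. If $C$ is a tropical curve, then $[C]$ is nef.
\end{theorem}

We first describe the possible directions of a leg. With Section~\ref{sec:planes} in mind, we allow any separating set.

\begin{lemma}\label{lm:legs}
Let $S\subset\ted$ be separating. Suppose that the interior of $\Trop_SX$ contains a half-line with normalized direction $u\in\Z^S$. Then there are a point $p\in X$ and integers $\mu_L\geq0$, with $\mu_L=0$ unless $p\in L$, such that
\begin{equation}\label{eq:legs}
u_t=\sum_{L\in t}\mu_L\qquad\text{for all }t\in S.
\end{equation}
If $S=\ted$, then $\mu_L=\mu_L(u)$.
\end{lemma}

\begin{proof}
By (T1), there are an extension $\KK'$ of $\KK$, a real valuation $\nu$ on $\KK'$ that is trivial on $\KK$, and a point $x\in X(\KK')$ outside the planes of $S$, such that $\nu((\ell_t/\ell_{t'})(x))=u_t-u_{t'}$ for $t,t'\in S$. Since $X$ is proper, $x$ extends over the valuation ring of $\nu$. Let $\xi\in X$ be the image of the closed point, and let $p$ be a closed point in the closure of $\xi$.

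Choose a local equation $f_L\in\cO_{X,\xi}$ for each line, and put $\mu_L=\nu(f_L(x))\geq0$. This is finite because $S_L\neq\emptyset$, and it is zero unless $\xi\in L$. In a trivialization of $\cO_X(1)$ at $\xi$, the section $\ell_t$ is a unit times $\prod_{L\in t}f_L$. So \eqref{eq:legs} holds up to adding a constant independent of $t$. Some plane of $S$ misses $p$, so both sides have minimum zero and the constant vanishes.

Let $t_0$ be a triangle containing all lines through $p$. If $L\in t_0$ and $t\in S_L\smallsetminus\{t_0\}$, then $t\cap t_0=\{L\}$, so $\mu_L=u_t$ is an integer. At most one line has $S_L=\{t_0\}$. For that line, \eqref{eq:legs} with $t=t_0$ shows that $\mu_L$ is an integer too.

Finally, let $S=\ted$ and $L\in\sed$. We have $u_t\geq\mu_L$ for all $t\ni L$. At most one of the five residual pairs of $L$ passes through $p$, so equality holds for some $t$.
\end{proof}

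\begin{proof}[Proof of Theorem~\ref{thm:class}]
Put $n_L=\sum_iw_i\mu_L(u^i)$. By Lemma~\ref{lm:legs}, for each triangle $t$ we have $\sum_{L\in t}n_L=\sum_iw_iu^i_t=\deg C$. Lemma~\ref{lm:lattice} gives the class and its degree. Additivity is clear. If the weights are non-negative then all $n_L\geq0$, so the class is nef.
\end{proof}

\begin{lemma}\label{lm:noDegreeOne}
No nef class on $X$ has degree one.
\end{lemma}

\begin{proof}
If $\beta$ were such a class, each triangle would contain exactly one line with $\beta\cdot L\neq0$. There would be $45/5=9$ such lines, and they would be pairwise skew. Their classes would be linearly independent in $\Pic X\cong\Z^7$, which is impossible.
\end{proof}

It remains to examine the boundary.

\begin{lemma}\label{lm:boundary}
Let $\cH$ be a finite set of planes containing a separating set $S$. The 27 lines have distinct tropicalizations in $\Trop_\cH X$. These are the only tropical lines of $\Trop_\cH X$ on which some coordinate in $S$ is identically $\infty$.
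\end{lemma}

\begin{proof}
The coordinates in $S$ that are identically $\infty$ on $\Trop L$ are those in $S_L$. This proves the first claim. Let $\Lambda\subset\Trop_\cH X$ be a tropical line, let $I\subset\cH$ be the set of coordinates that are identically $\infty$ on it, and assume $I\cap S\neq\emptyset$. Let $O_I$ be the torus orbit where exactly the coordinates in $I$ vanish. Apart from its leaves, $\Lambda$ lies in $\Trop(X\cap O_I)$.

The set $X\cap O_I$ lies in a triangle. A line $L$ meets it in infinitely many points only if $S_L=I\cap S$. So all but finitely many of its points lie on one line $L$. Thus $\Lambda\subset\Trop L$, and equality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
A tropical line meeting the interior of $\Trop X$ gives a tropical curve of degree one on $\Sigma$. By Theorem~\ref{thm:class} its class is nef of degree one, contradicting Lemma~\ref{lm:noDegreeOne}. Lemma~\ref{lm:boundary} with $\cH=S=\ted$ determines the lines in the boundary.
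\end{proof}

\begin{remark}\label{rm:apex}
The extra lines proposed in~\cite[\S9]{CD} are star trees with five legs. Each leg has direction $e_B$, where $B$ is the set of nine triangles containing at least one of two given meeting lines. By symmetry, take these lines to be $E_1$ and $F_{12}$. The triples $\{x_{12},x_{23},x_{31}\}$ and $\{x_{21},x_{32},x_{13}\}$ cut out the same nine lines. Therefore the linear form
\[
u\longmapsto u_{x_{12}}+u_{x_{23}}+u_{x_{31}}-u_{x_{21}}-u_{x_{32}}-u_{x_{13}}
\]
is constant on $\Sigma$. Among these six triangles, $B$ contains exactly $x_{12}$, $x_{21}$ and $x_{13}$. So the form takes the value $-1$ on $e_B$, and the leg meets $\Sigma$ in at most one point. There is no conflict with~\cite[Theorem~9.1]{CD}, which decides when the five endpoints are collinear in $\TP^{44}$. What fails is the assertion in~\cite[Corollary~9.2]{CD} that the line through them lies on the stable surface.
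\end{remark}

\section{Tropical modifications and principal cycles}\label{sec:modifications}

In this section we show that every cycle on $\Sigma$ is the divisor of a function.

A \emph{tropical polynomial} is the minimum of finitely many affine functions with integer slopes. A \emph{tropical rational function} is a difference of two tropical polynomials. These functions are closed under sums, differences and minima.

Let $\Pi$ be a balanced rational polyhedral complex of pure dimension two, with all weights equal to one. Let $\tau$ be an edge with adjacent facets $\sigma_1,\dots,\sigma_k$. Choose lattice vectors $n_i$ pointing from $\tau$ into $\sigma_i$, such that $n_i$ generates the lattice of $\sigma_i$ modulo that of $\tau$. By balancing, we may and do arrange that $\sum_in_i=0$. Let $\varphi$ be continuous on $\Pi$, and affine with integer slopes on each facet after a subdivision. Its \emph{divisor} $\dv_\Pi\varphi$ is the cycle that gives $\tau$ the weight
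\begin{equation}\label{eq:weight}
-\sum_i\partial_{n_i}(\varphi|_{\sigma_i}).
\end{equation}
See~\cite{AR} for the balancing of this cycle and for the projection formula.

\begin{definition}
We call $\Pi$ \emph{locally irreducible} if the link of every point is connected and, at every edge $\tau$, no proper non-empty subset of the $n_i$ sums to zero modulo the direction of $\tau$. We call $\Pi$ \emph{factorial} if, in addition, every cycle on $\Pi$ is the divisor of a tropical rational function. Both terms include the requirement that all weights of $\Pi$ are one.
\end{definition}

These properties are unchanged by subdivisions, translations and saturated embeddings of the ambient lattice. The plane $\R^2$ is factorial. Indeed, every plane tropical curve is the divisor of a tropical polynomial~\cite[\S3.3]{MS}, and every cycle becomes a tropical curve after adding straight lines.

\begin{theorem}\label{thm:factorial}
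The tropical surface $\Sigma$ is factorial.
\end{theorem}

The proof removes curves from a two-dimensional torus, one at a time. The following lemma describes a single step.

\begin{lemma}\label{lm:modification}
Let $U$ be a smooth irreducible closed surface in a torus $T$, such that $\Pi=\Trop U$ is locally irreducible. Let $f\neq0$ be a regular function on $U$ with divisor $D$. Embed $U'=U\smallsetminus D$ in $T\times\Gm$ as the graph of $f$. Then $\Pi'=\Trop U'$ is the union of the graph of a continuous, piecewise integer affine function $h$ on $\Pi$, with weight one, and the wall
\[
\{(x,y)\colon x\in\Trop D,\ y\geq h(x)\},
\]
with the weights of $\Trop D$. Moreover, $\dv_\Pi h=\Trop D$.
\end{lemma}

\begin{proof}
Subdivide so that the projection $\pi\colon\Pi'\to\Pi$ maps cells onto cells. Call a cell \emph{vertical} if $\pi$ is not injective on it. By (T2) we have $\pi_*\Pi'=\Pi$. So over each facet of $\Pi$ there is exactly one facet of $\Pi'$. It has weight one and is the graph of an affine function with integer slopes.

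Fix an edge $\tau$ of $\Pi$. The lift of each adjacent facet $\sigma_i$ has one edge over $\tau$. Project the balancing condition at such an edge. It says that the vectors $n_i$ of the lifts containing that edge sum to zero modulo $\tau$. By local irreducibility, all the lifts share one edge $\tau'$. Since links are connected, the lifts also agree at vertices. They form the graph of a continuous function $h$.

At any other edge over $\tau$, all adjacent facets are vertical. So the weights just above and just below that edge are equal. The fibers of $\pi$ are bounded below, because $f$ is the restriction of a Laurent polynomial. Hence there is no facet below $\tau'$, and the region above $\tau'$ has a constant weight, possibly zero. Balancing at $\tau'$ shows that this is the weight of $\tau$ in $\dv_\Pi h$.

It remains to prove $\dv_\Pi h=\Trop D$. Choose a general homomorphism $q\colon T\to\Gm^2$. The induced linear map is injective on each facet of $\Pi$, and it sends the distinct straight lines spanned by edges of $\dv_\Pi h$ and $\Trop D$ to distinct lines. It is therefore enough to prove $q_*\dv_\Pi h=q_*\Trop D$.

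By (T1), the kernel of $q$ meets the trivially valued tropicalization of $U$ only at $0$. The valuative criterion shows that $q|_U$ is proper, hence finite. Let $P(z,w)\in\KK[z_1^{\pm1},z_2^{\pm1}][w]$ be the norm of $w-f$. Then $P$ defines $(q\times\mathrm{id})_*U'$ in $\Gm^3$, and $P(z,0)$ defines $q_*D$ in $\Gm^2$~\cite[Proposition~1.4]{Ful}. Over a bounded open subset of $\R^2$ and for $y\gg0$, the tropical polynomials of $P(z,w)$ and $P(z,0)$ coincide. By (T2), their divisors in this region are $(q_*\dv_\Pi h)\times\R$ and $(q_*\Trop D)\times\R$. The equality follows.
\end{proof}

Call a reduced closed curve $D\subset T$ \emph{linear} if it is isomorphic to $\PP^1$ minus $r\geq2$ points, and every unit on $D$ is a scalar multiple of a character of $T$. In suitable coordinates on a coset of a subtorus, $D$ is then parametrized by $(z,z-a_1,\dots,z-a_{r-2})$. So $\Trop D$ is a tropical line in these coordinates. In particular, it is a tree with all weights equal to one.

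\begin{proposition}\label{pr:step}
In Lemma~\ref{lm:modification}, suppose that $\Pi$ is factorial and $D$ is linear. Then $\Pi'$ is factorial.
\end{proposition}

\begin{proof}
Put $\Gamma=\Trop D$. We first assume that $\Gamma\times\R$ is factorial. The set
\[
W=\{(x,y)\colon x\in\Gamma,\ y>h(x)\}
\]
is open both in $\Pi'$ and in $\Gamma\times\R$.

All weights of $\Pi'$ are one, and local irreducibility holds in $W$ by assumption. The link of $(x,h(x))$ is the link of $x$, with a cone attached along the directions of $\Gamma$ if $x\in\Gamma$. So it is connected. Suppose that the facets at an edge of the graph split into two non-empty balanced sets. At most one of these facets is vertical, so one set consists only of lifts of facets of $\Pi$. By local irreducibility of $\Pi$, it contains all the lifts. The other set is then a single facet, which cannot be balanced. Thus $\Pi'$ is locally irreducible.

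Let $C$ be a cycle on $\Pi'$. We claim that $C\cap W$ extends to a cycle on $\Gamma\times\R$. Its closure is balanced except at finitely many points $z=(x,h(x))$. The weighted sum of the outgoing directions at $z$, which we call the defect, is an integer combination of $(0,-1)$ and the vectors $(u,\partial_uh)$. Here $u$ runs over the primitive directions of $\Gamma$ at $x$. Each of these vectors is the defect at $z$ of a weighted graph in $(\Gamma\times\R)\smallsetminus W$ that is balanced elsewhere. For $(0,-1)$, take the downward ray from $z$. For $(u,\partial_uh)$, take the graph of $h$ over the branch of the tree $\Gamma$ that leaves $x$ in direction $u$. Balance its other vertices by downward rays with integer weights. Subtracting a combination of these graphs proves the claim.

By assumption, the extension is the divisor of a tropical rational function $\psi$. Then $C_1=C-\dv_{\Pi'}\psi$ is supported on the graph of $h$. Write $\pi_*C_1=\dv_\Pi g$ with $g$ a tropical rational function, and put
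\[
C_2=C_1-\dv_{\Pi'}(g\circ\pi).
\]
All edges of $C_2$ in $W$ are vertical, and $\pi_*C_2=0$ by the projection formula. Since $\pi$ is injective on the graph of $h$, the cycle $C_2$ has no edges there. A cycle with only vertical edges is a sum of complete vertical lines, and $\Pi'$ contains none. So $C_2=0$ and $C=\dv_{\Pi'}(\psi+g\circ\pi)$.

We now remove the assumption. It holds when $r=2$, since then $\Gamma\times\R\cong\R^2$. In general, $\Gamma\times\R=\Trop(D\times\Gm)$. The surface $D\times\Gm$ is obtained from $\Gm^2$ by removing the curves $\{z=a_i\}$ one at a time. These are linear with $r=2$, so $\Gamma\times\R$ is factorial by the case already proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factorial}]
The surface $X^\circ$ is the complement in $\PP^2$ of the 15 lines $\overline{p_ip_j}$ and of the six conics through five of the points. Let $l_{ij}$ be an equation of $\overline{p_ip_j}$. Start with the torus $\{l_{12}l_{13}l_{23}\neq0\}$. Remove the other twelve lines, and then the six conics. At each step, take $f$ to be the equation of the curve divided by a power of $l_{12}$. The resulting 20 coordinates form a basis of $M$, so the last tropicalization is $\Sigma$. By Proposition~\ref{pr:step}, it suffices to check that each curve is linear when it is removed.

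The punctures of a line are its intersections with the earlier lines. There are at least two, and ratios of the earlier equations generate its units.

Consider the conic through $p_2,\dots,p_6$. It meets the other conics only at these points. For distinct $j,k\geq2$, the form $l_{jk}$ cuts out $p_j+p_k$ on it, and $l_{1j}$ cuts out $p_j+q_j$ for some point $q_j$. We allow $q_j=p_j$, which corresponds to an Eckardt point. The punctures are the points $p_j$ and $q_j$. The character $l_{1j}/l_{jk}$ has divisor $q_j-p_k$. The graph with an edge from $q_j$ to $p_k$ for all $j\neq k$ is connected. So these divisors generate all divisors of degree zero supported on the punctures, and the conic is linear. The same argument applies to the other five conics.
\end{proof}

\section{Families of tropical curves of arbitrary degree}\label{sec:families}

We now prove Theorem~\ref{thm:curves}. All divisors of tropical functions are taken on $\Sigma$. We begin with the topology on the set $\cC_d$ of tropical curves of degree $d$ on $\Sigma$.

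\begin{definition}\label{def:topology}
For $m\in M$ and a smooth compactly supported function $\eta$ on $N_\R$, put
\[
I_{m,\eta}(C)=\sum_ew_e\,\langle m,u_e\rangle^2\int_e\eta .
\]
Here $e$ runs over the edges of $C$, with weights $w_e$ and primitive directions $u_e$, and the integral uses lattice length. The \emph{weak topology} on $\cC_d$ is the coarsest one for which all $I_{m,\eta}$ are continuous.
\end{definition}

This is weak convergence of the associated currents~\cite{Lag}. It is Hausdorff, and a family of curves whose vertices move continuously is continuous for it.

The next two lemmas compute the class of a cycle in two ways.

\begin{lemma}\label{lm:conicDegree}
Let $t\neq t'$ be triangles containing a line $L$, and let $m\in M$ be given by $\ell_t/\ell_{t'}$. For every cycle $C$ on $\Sigma$, the push-forward $m_*C$ is the line $\R$ with weight $[C]\cdot\Phi_L$. If $Z$ is an effective divisor on $X$ that contains no line, then $[\Trop(Z\cap X^\circ)]=[Z]$.
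\end{lemma}

\begin{proof}
Write $t=\{L,A,B\}$ and $t'=\{L,A',B'\}$. By Lemma~\ref{lm:legs}, the direction $u$ of a leg satisfies
\[
\langle m,u\rangle=(\mu_A(u)+\mu_B(u))-(\mu_{A'}(u)+\mu_{B'}(u)).
\]
The curves $A\cup B$ and $A'\cup B'$ are disjoint, so at least one bracket is zero. Hence $\max(0,\langle m,u\rangle)=\mu_A(u)+\mu_B(u)$. The weight of $m_*C$ is constant. Computing it near $+\infty$ gives $[C]\cdot(A+B)=[C]\cdot\Phi_L$.

The function $\ell_t/\ell_{t'}$ is the conic bundle of $\Phi_L$, so it has degree $Z\cdot\Phi_L$ on $Z$. By (T2), the two classes in the statement have the same product with every $\Phi_L$. These classes span $\Pic X\otimes\Q$, since $\sum_L\Phi_L=-18K_X$.
\end{proof}

For a tropical rational function $\varphi$ on $N_\R$, put $\ord_L\varphi=\lim_{s\to\infty}\varphi(sv_L)/s\in\Z$.

\begin{lemma}\label{lm:classOfDivisor}
If $\varphi$ is a tropical polynomial, then $\dv\varphi$ is the tropicalization of an effective divisor on $X^\circ$. For every tropical rational function $\varphi$,
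\begin{equation}\label{eq:classOfDivisor}
[\dv\varphi]=-\sum_{L\in\sed}(\ord_L\varphi)\,L .
\end{equation}
\end{lemma}

\begin{proof}
By additivity we may assume $\varphi=\min_m(c_m+\langle m,\cdot\rangle)$. Subdivide $\Sigma$ so that $\varphi$ is affine on each facet $\sigma$. Choose $z_\sigma\in X^\circ(\KK)$ tropicalizing into the relative interior of $\sigma$. Choose $f=\sum_ma_m\chi^m$ with $\val(a_m)=c_m$, such that
\[
\val f(z_\sigma)=\varphi(\trop z_\sigma)\ \text{ for all }\sigma,\qquad\ord_Lf=\min_m\langle m,v_L\rangle=\ord_L\varphi\ \text{ for all }L.
\]
The first conditions exclude finitely many hyperplanes over the residue field, which is infinite. The second exclude finitely many proper subspaces over $\KK$. The lifts of a residue vector are Zariski dense, so $f$ exists.

Apply Lemma~\ref{lm:modification} to $f$ on $X^\circ$, obtaining $D$ and $h$. We have $h\geq\varphi$, with equality at each $\trop z_\sigma$. The function $h$ is concave on each $\sigma$, because $\dv h=\Trop D$ has non-negative weights. A non-negative concave function that vanishes at an interior point is zero. Thus $h=\varphi$ and $\dv\varphi=\Trop D$. The closure of $D$ in $X$ has class $-\sum_L(\ord_Lf)L$. Now apply Lemma~\ref{lm:conicDegree}.
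\end{proof}

We also need that divisors depend continuously on functions. This is a case of the tropical Poincar\'e--Lelong formula~\cite{GK}, and we include the short verification.

\begin{lemma}\label{lm:continuity}
The number $I_{m,\eta}(\dv\varphi)$ is continuous in $\varphi$ for uniform convergence on compact subsets of $\Sigma$.
\end{lemma}

\begin{proof}
Normalize the area form $\det$ on each facet $\sigma$ by its lattice. Let $\xi_\sigma$ be the vector parallel to $\sigma$, unique up to sign, with $\det(\xi_\sigma,\cdot)=\pm m|_\sigma$. It suffices to show that
\[
I_{m,\eta}(\dv\varphi)=-\sum_\sigma\int_\sigma\varphi\,\partial^2_{\xi_\sigma}\eta .
\]
Subdivide so that $\varphi$ is affine on facets, and integrate by parts twice. Only terms along edges remain. Let $\tau$ be an edge with primitive direction $u$, and put $k=\langle m,u\rangle$. On the adjacent facet $\sigma_i$ we may take $\xi_i=kn_i-\langle m,n_i\rangle u$, so that $\sum_i\xi_i=0$. The contribution of $\tau$ to the right-hand side is
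\[
k\sum_i\int_\tau(\varphi\,\partial_{\xi_i}\eta-\eta\,\partial_{\xi_i}\varphi)=-k^2\Big(\sum_i\partial_{n_i}\varphi\Big)\int_\tau\eta .
\]
By \eqref{eq:weight}, this is its contribution to the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
By Theorem~\ref{thm:class}, the class of $C\in\cC_d$ is nef of degree $d$. Tropicalization preserves classes by Lemma~\ref{lm:conicDegree}. The last assertion of the theorem follows from Theorem~\ref{thm:factorial} and Lemma~\ref{lm:classOfDivisor}. Three claims remain.

\emph{Every nef class $\beta$ of degree $d$ occurs.} By Lemma~\ref{lm:noDegreeOne} we have $d\geq2$. On a rational surface with $-K$ effective, a nef class of anticanonical degree at least two is base-point free, in every characteristic~\cite[Theorem~III.1]{Hb}. So some member of $|\beta|$ contains no line, and we tropicalize it.

\emph{The class is locally constant on $\cC_d$.} Take $L$ and $m$ as in Lemma~\ref{lm:conicDegree}, and a smooth compactly supported $\rho\geq0$ on $\R$ with integral one. That lemma gives
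\[
[C]\cdot\Phi_L=\sum_ew_e\langle m,u_e\rangle^2\int_e\rho\circ m=\sup_{0\leq\eta\leq\rho\circ m}I_{m,\eta}(C).
\]
So the 27 integer-valued functions $C\mapsto[C]\cdot\Phi_L$ are lower semicontinuous. Their sum is the constant $18d$. Hence each is locally constant, and together they determine $[C]$.

\emph{Two curves $C_0,C_1\in\cC_d$ of the same class are joined by a path.} By Theorem~\ref{thm:factorial}, write $C_i=\dv\varphi_i$. By \eqref{eq:classOfDivisor}, the vector $(\ord_L\varphi_0-\ord_L\varphi_1)_L$ lies in $M$. After adding this linear function to $\varphi_1$, we have $\ord_L\varphi_0=\ord_L\varphi_1$ for all $L$. For $s\in\R$, put
\[
\psi_s=\min\big(\varphi_0+\max(s,0),\ \varphi_1+\max(-s,0)\big).
\]
Subdivide $\Sigma$ so that both terms are affine on each cell, and one of them attains the minimum on the whole cell. Along an edge $\tau$, suppose it is the term with $\varphi_i$. This term minus $\psi_s$ is non-negative and vanishes on $\tau$. By \eqref{eq:weight}, the weight of $\tau$ in $\dv\psi_s$ is at least its weight in $C_i$. So $\dv\psi_s$ has non-negative weights. Since $\ord_L\psi_s=\ord_L\varphi_0$, it has class $[C_0]$ and lies in $\cC_d$.

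On any compact set, $\psi_s$ equals $\varphi_0$ for $s\ll0$ and $\varphi_1$ for $s\gg0$. By Lemma~\ref{lm:continuity}, the map $s\mapsto\dv\psi_s$ extends to a continuous path $[-\infty,\infty]\to\cC_d$ from $C_0$ to $C_1$.
\end{proof}

\begin{remark}
A nef class $\beta$ of degree $d$ satisfies $0\leq3\beta^2\leq d^2$ and $\beta^2\equiv d\pmod2$. For $d=2$ this leaves the 27 classes $\Phi_L$. For $d=3$ it leaves $-K_X$ and the 72 classes $-K_X+\alpha$, with $\alpha$ a root of $\mathrm{E}_6$. These are the counts stated in the introduction.
\end{remark}

Although each family contains realizable curves, its members need not all be realizable.

\begin{example}\label{ex:conics}
Let $\KK$ be trivially valued, and let $X$ have no Eckardt points. For meeting lines $L,L'$, the monomial valuations at $L\cap L'$ show that $\Sigma$ contains the cone spanned by $v_L$ and $v_{L'}$. Let $\Phi=\Phi_{G_1}$. The fan with rays $v_L$ of weight $\Phi\cdot L$ is a tropical conic of class $\Phi$. The rays of $F_{23}$, $F_{45}$, $F_{24}$ and $F_{35}$ have weight one.

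Fix distinct $a,b>0$. Translate the first two rays by $a(v_{F_{23}}+v_{F_{45}})$ and the last two by $b(v_{F_{24}}+v_{F_{35}})$. Join both new vertices to the origin by segments. The result is a tropical conic $C_{a,b}\subset\Sigma$ of class $\Phi$.

Suppose that a positive multiple of $C_{a,b}$ lifts to an effective divisor on $X^\circ$, over a valued extension of $\KK$. By Lemma~\ref{lm:conicDegree}, its closure is a sum of smooth fibers of the conic bundle of $\Phi$. Choose a coordinate on the base, defined over $\KK$, in which $F_{23}\cap F_{45}$ and $F_{24}\cap F_{35}$ have finite images $\lambda_1,\lambda_2\in\KK$. Let one of the fibers lie over $\lambda$.

This fiber meets the section $F_{23}$ at a point that must tropicalize to the end of the leg with direction $v_{F_{23}}$. At that end, any tritangent plane containing $F_{45}$ but not $F_{23}$ has normalized coordinate $a$. Such a plane cuts $F_{23}$ at the point over $\lambda_1$. So $\val(\lambda-\lambda_1)=a$, and likewise $\val(\lambda-\lambda_2)=b$. This gives $\val(\lambda_1-\lambda_2)=\min(a,b)$, which is impossible in the trivially valued field $\KK$.
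\end{example}

\section{Embeddings by other sets of planes}\label{sec:planes}

This section proves Theorem~\ref{thm:planes}. Let $\lk(L)$ be the set of ten lines meeting $L$. It contains two lines of each triangle through $L$, and exactly one line of every other triangle.

\begin{lemma}\label{lm:separating}
A set $S\subset\ted$ with no ovoid is separating.
\end{lemma}

\begin{proof}
If $S_L=\emptyset$, then $\lk(L)$ is an ovoid. If $S_L=S_{L'}\neq\emptyset$ with $L\neq L'$, then this set is a single plane, and $\lk(L)\smallsetminus\{L'\}$ is an ovoid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
(i) By Lemmas~\ref{lm:separating} and~\ref{lm:boundary}, it suffices to exclude a tropical line $\Lambda\subset\Trop_\cH X$ on which no coordinate in $S$ is identically $\infty$. Write $\Lambda$ as the tropicalization of a line in $\PP^{|\cH|-1}$. No point of $\Trop_\cH X$ has all its coordinates in $S$ equal to $\infty$. So this line misses the center of the projection to the coordinates in $S$. Hence $\Lambda$ projects to a tropical line meeting the interior of $\Trop_SX$. Apply Lemma~\ref{lm:legs} to each leg of the image, and add the results. We obtain integers $n_L\geq0$ with $\sum_{L\in t}n_L=1$ for all $t\in S$. The lines with $n_L=1$ form an ovoid, a contradiction.

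(ii) Since the valuation is trivial, each irreducible curve on $X$ gives a ray from the origin in the interior of $\Trop_\cH X$. Its direction lists the multiplicities of the curve in the plane sections. A line $L$ gives $e_{\cH_L}$, where $\cH_L$ is the set of planes of $\cH$ containing $L$. The section by a plane $H\in\cH\smallsetminus S$ has a component of degree at least two, which lies in no other plane. This component gives $e_H$.

A plane containing two lines of $X$ is tritangent. So, as $L$ runs over an ovoid, the sets $\cH_L$ are pairwise disjoint and cover $S$. The non-empty ones, together with singletons for the remaining planes, partition $\cH$. There are at least two blocks, since the planes have no common point. The corresponding rays form a tropical line.

(iii) This is the content of Propositions~\ref{pr:twenty} and~\ref{pr:sixteen} below.
\end{proof}

\begin{proposition}\label{pr:twenty}
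Let $S$ consist of the eleven triangles
\[
x_{12},\ x_{21},\ x_{13},\ x_{31},\ x_{23},\qquad x_{45},\ x_{54},\ x_{46},\ x_{64},\ x_{56},\qquad y_{142536},
\]
and the nine triangles of type $y$ that contain $F_{12}$, $F_{13}$ or $F_{23}$. Then $S$ has no ovoid.
\end{proposition}

\begin{proof}
Suppose that $\epsilon_i,f_{ij},g_j\in\{0,1\}$ record which lines $E_i,F_{ij},G_j$ belong to an ovoid. Put $a=f_{12}+f_{13}+f_{23}$ and $b=f_{45}+f_{46}+f_{56}$.

In $\Z^\sed$ we have $x_{12}+x_{23}+x_{31}=x_{21}+x_{32}+x_{13}$. So the equation $\epsilon_i+f_{ij}+g_j=1$ holds for all distinct $i,j\leq3$, including $(i,j)=(3,2)$. Hence $\epsilon_i-g_i$ has the same value for $i=1,2,3$. If this value is $\pm1$, then $a=0$. If it is zero, then $a=3-2(\epsilon_1+\epsilon_2+\epsilon_3)$ is odd. Thus $a\neq2$, and in the same way $b\neq2$.

Each of $F_{12},F_{13},F_{23}$ shares one of the nine triangles with each of $F_{45},F_{46},F_{56}$. So $ab=0$. Now add the equations of $y_{142356}$, $y_{132546}$ and $y_{123645}$, and subtract that of $y_{142536}$. This gives $a+b=2$, a contradiction.
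\end{proof}

\begin{proposition}\label{pr:sixteen}
A set $S\subset\ted$ with no ovoid has at least 16 elements.
\end{proposition}

\begin{proof}
Call a line \emph{private} if $|S_L|=1$, and \emph{shared} otherwise. Call a plane of $S$ \emph{loose} if it contains a private line, and \emph{tight} otherwise. Suppose there are $a$ loose and $b$ tight planes. By Lemma~\ref{lm:separating}, each loose plane has exactly one private line. So there are $27-a$ shared lines, and each lies in at least two planes of $S$.

Every shared line $L'$ lies in a tight plane. Otherwise, let $L,L_1,\dots,L_k$ be the private lines of the planes of $S$ through $L'$. Then $(\lk(L)\smallsetminus\{L'\})\cup\{L_1,\dots,L_k\}$ would be an ovoid. Counting incidences of shared lines gives
\[
27-a\leq3b\qquad\text{and}\qquad2(27-a)\leq2a+3b .
\]
The first inequality plus twice the second gives $a+b\geq15$.

If equality holds, each shared line lies in exactly one tight and one loose plane. The shared lines are then the edges of a bipartite graph, in which tight planes have degree three and loose planes have degree two. By Hall's theorem, some matching covers all tight planes. Its lines, together with the private lines of the unmatched loose planes, form an ovoid. Hence $a+b\geq16$.
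\end{proof}

\end{document}
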